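\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\numberwithin{equation}{section}

\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[A short proof of ill-posedness of the Euler equations in $C^1$]
{A short proof of local ill-posedness of the incompressible Euler equations in $C^1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 35Q31; Secondary 35B30}


\keywords{Euler equations, ill-posedness, Lagrangian flow, vorticity}

\begin{abstract}
We give an elementary proof of the theorem of Misio{\l}ek and Yoneda that the Cauchy problem
for the 2D Euler equations is ill-posed in $C^1$. The argument follows one angular Fourier
coefficient of the vorticity for a short time near a hyperbolic point, and it needs no theory
of singular integrals. It shows that continuous dependence and existence both fail, for explicit
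data of compact support.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:Intro}

The Euler equations of an ideal fluid have been known to be locally solvable in the H\"older
classes $C^{1,\alpha}$, $0<\alpha<1$, since the work of Gyunter and Lichtenstein, and
Wolibner \cite{Wo} showed that in the plane the solutions are global. An account of this theory
is given in \cite{MB}. With less regularity the picture changes. Bardos and Titi \cite{BT} found
3D shear flows which leave $C^\alpha$ at once. Bourgain and Li \cite{BL1} proved ill-posedness
in the borderline Sobolev spaces, and Elgindi and Jeong \cite{EJ} simplified the planar $H^2$ case.
The spaces $B^1_{\infty,q}$ with $1<q<\infty$ were treated recently by Shikh Khalil \cite{SK}.

Ill-posedness in $C^1$ is the main theorem of Misio{\l}ek and Yoneda \cite{MY}. They assume that
the solution map is continuous, deduce growth of the vorticity in $W^{1,p}$ from a large Lagrangian
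deformation and a high frequency perturbation, and set this against a bound of Kato and Ponce.
Other proofs, which also show that the $C^1$ norm can become unbounded, are due to Bourgain and
Li \cite{BL2}, Elgindi and Masmoudi \cite{EM1, EM2} and, on the torus, Jo and Kim \cite{JK}.
The shortest one that we know is in \cite{EM2}. It rests on an $L^p$ bound, with linear growth
in $p$, for the commutator of Riesz transforms with composition by a bi-Lipschitz map.
The proof in \cite{JK} uses instead a refinement of the key lemma of Kiselev and
\v{S}ver\'ak \cite{KS} and an induction over infinitely many annuli.

The purpose of this note is to prove the theorem of \cite{MY} using only calculus and the basic
theory of ordinary differential equations. We do not address the further question of
unboundedness of the norm.

The problem under study is
\begin{align}
\label{eq:Euler}
&u_t + u\cdot\nabla u + \nabla p = 0, \qquad t \geq 0, \; x \in \mathbb{R}^2,
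\\ \label{eq:div}
&\dv u = 0,
\\ \label{eq:ic}
&u(0) = u_0,
\end{align}
for the velocity $u$ and the pressure $p$. We write $C^1$ for the space of continuously
differentiable vector fields on $\mathbb{R}^2$ with finite norm $\|v\|_\infty + \|Dv\|_\infty$,
matrices being measured in the operator norm. By a \emph{solution on} $[0,T]$ we mean a field
$u \in C([0,T], C^1)$ which satisfies \eqref{eq:Euler}--\eqref{eq:div} in the sense of distributions
for some $p$. Nothing is asked of $p$ at infinity, so the results hold however the pressure is
normalized. As in \cite{MY}, local well-posedness is understood in Hadamard's sense: each
divergence-free $u_0 \in C^1$ has a unique solution on some time interval, and this solution varies
continuously with $u_0$.

The ingredients of our proof have clear precedents. The mechanism, that a non-orthogonal deformation
of the vorticity can spoil the boundedness of $Du$, was identified in \cite{BL2} and exploited there
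by a short time expansion of the flow. Data made of a linear flow and a small multiple of the stream
function $r^2\sin 4\theta$ come from \cite{EM1}. Closest to ours are the data of \cite{JK}, where a
hyperbolic flow acts on a four-fold symmetric vorticity of logarithmically decaying amplitude.
The idea of letting the assumed well-posedness control the flow is taken from \cite{MY}.
What we add is the observation that this assumption keeps $Du$ close to a constant matrix near one
point, and that nothing more about the velocity is needed. In particular, $u$ never has to be
recovered from its vorticity.

Here is the result to be proved.

\begin{theorem} \label{thm:main}
The Cauchy problem \eqref{eq:Euler}--\eqref{eq:ic} is not locally well-posed in $C^1$.
\end{theorem}

The proof works with the vorticity
$$
\omega = \rot u = \partial_1 u_2 - \partial_2 u_1 .
$$
If $u = \nabla^\perp\psi = (-\partial_2\psi, \partial_1\psi)$, then $\omega = \Delta\psi$.
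The plan is as follows. In polar coordinates, the integral against $dr/r$ of the $\sin 2\theta$
coefficient of $\omega$ is bounded by a multiple of $\|Du\|_\infty$, however many scales it covers.
A vorticity $f(r)\sin 4\theta$ has no such coefficient. But any flow which is $C^1$-close to
$(x_1,-x_2)$ creates one in time $t$, of size $tf(r)$ and of the same sign at every scale.
We reach a contradiction by taking $f$ uniformly small and $\int f\,dr/r$ large.

This gives the following two statements, each of which implies Theorem \ref{thm:main}.

\begin{theorem} \label{thm:precise}
\leavevmode
\begin{enumerate}
\item[1.]
There are a constant $c>0$ and divergence-free fields $u_0, u_{0,n} \in C^\infty_c(\mathbb{R}^2)$
with $u_{0,n} \to u_0$ in $C^1$ such that, for every $T>0$, any solutions $u, u_n$ on $[0,T]$ with
these data satisfy
$$
\liminf_{n\to\infty}\, \sup_{0\leq t\leq T} \|u_n(t) - u(t)\|_{C^1} \geq c .
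$$
\item[2.]
There is a divergence-free $u_0 \in C^1$ of compact support for which
\eqref{eq:Euler}--\eqref{eq:ic} has no solution on $[0,T]$ for any $T>0$.
\end{enumerate}
\end{theorem}

The solutions in the first statement do exist: divergence-free data in $C^\infty_c(\mathbb{R}^2)$
have solutions in $C([0,T],H^k)$ for all $T$ and $k$, see \cite[Chapter 3]{MB}. Thus the solution map
is discontinuous even on smooth data. This refutes the continuity hypothesis of \cite{MY} directly,
without the $W^{1,p}$ growth derived from it there as an intermediate step.

Section \ref{sec:Lag} introduces the data, proves two lemmas on the vorticity and states the main
estimate. We prove that estimate in Section \ref{sec:proof-Prop} and deduce
Theorem \ref{thm:precise} in Section \ref{sec:proof}.

\section{Initial data, vorticity and the flow}
\label{sec:Lag}

We identify $x \in \mathbb{R}^2$ with $x_1 + ix_2 = re^{i\theta}$ and put
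$B = \mathrm{diag}(1,-1)$, so that $Bx = \bar{x}$. Fix a smooth function $\chi$ equal to $1$ on $[0,1]$
and to $0$ on $[2,\infty)$. For a smooth function $h$ on $(0,2]$ let
\begin{equation} \label{eq:data}
v_h = \nabla^\perp \psi_h,
\qquad
\psi_h = -\chi(r)\, r^2 \Big( \tfrac12 \sin 2\theta + h(r) \sin 4\theta \Big).
\end{equation}
The field $v_0$, which corresponds to $h=0$, is smooth and equals $Bx$ in the unit disc.
By the product rule, for $0<r\leq 2$,
\begin{equation} \label{eq:size}
|D^j(\psi_h - \psi_0)| \leq C r^{2-j} \big( |h| + r|h'| + r^2|h''| \big),
\qquad j = 0,1,2,
\end{equation}
where $C$ depends only on $\chi$. Since
$\Delta = \partial_r^2 + r^{-1}\partial_r + r^{-2}\partial_\theta^2$, for $0<r\leq 1$ we have
\begin{equation} \label{eq:f}
\rot v_h = f(r) \sin 4\theta,
\qquad
f = 12h - 5rh' - r^2h''.
\end{equation}

The Lagrangian flow of a solution $u$ is defined by
$$
\partial_t \eta(t,x) = u(t,\eta(t,x)), \qquad \eta(0,x) = x.
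$$
As $u$ and $Du$ are bounded and continuous and $\dv u = 0$, the maps $\eta(t)$ are area-preserving
diffeomorphisms of the plane, and they and their inverses are $C^1$ in $(t,x)$. The first lemma is the
classical conservation of vorticity. We check that it holds at this regularity.

\begin{lem} \label{lem:transport}
Every solution satisfies $\omega(t,\eta(t,x)) = \omega(0,x)$.
\end{lem}

\begin{proof}
Since $u\cdot\nabla u = \frac12\nabla|u|^2 + \omega\,(-u_2,u_1)$, applying $\rot$ to \eqref{eq:Euler}
gives $\omega_t + \dv(\omega u) = 0$ in distributions. Both $\omega$ and $\omega u$ are continuous,
so compactly supported $C^1$ test functions are allowed. Take $\alpha(t)\,\varphi\circ\eta(t)^{-1}$ with
$\alpha \in C^\infty_c(0,T)$ and $\varphi \in C^\infty_c(\mathbb{R}^2)$. The second factor is annihilated
by $\partial_t + u\cdot\nabla$. Hence the continuous function
$$
t \mapsto \int \omega(t)\, \varphi\circ\eta(t)^{-1} \, dx
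= \int \omega(t,\eta(t,x))\, \varphi(x) \, dx
$$
is constant on $[0,T]$. As $\varphi$ is arbitrary, the lemma follows.
\end{proof}

The second lemma involves no dynamics. Its integral is of the kind that appears as the main term
in the key lemma of \cite{KS} and in Elgindi's expansion \cite{El}. We need only an easy upper bound.

\begin{lem} \label{lem:mode}
Let $v \in C^1$ be divergence-free and suppose that $|Dv(x)| \leq L$ for $|x-z| \leq b$.
Then for all $0<a<b$
$$
\bigg| \int_a^b \int_0^{2\pi} (\rot v)(z + re^{i\theta}) \sin 2\theta \, d\theta \, \frac{dr}{r} \bigg|
\leq 16 L.
$$
\end{lem}

\begin{proof}
After a translation and the subtraction of a constant vector we have $z=0$ and $v(0)=0$.
Write $v = \nabla^\perp\psi$ with $\psi \in C^2$ and $\psi(0)=0$. For $r \leq b$ we have
$|\nabla\psi| \leq Lr$ and $|\psi| \leq Lr^2/2$, so the function
$g(r) = \int_0^{2\pi} \psi(re^{i\theta}) \sin 2\theta \, d\theta$ satisfies
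$|g'| \leq 4Lr$ and $|g| \leq 2Lr^2$. Integrating by parts in $\theta$,
$$
\frac1r \int_0^{2\pi} \Delta\psi \, \sin 2\theta \, d\theta
= \frac{g''}{r} + \frac{g'}{r^2} - \frac{4g}{r^3}
= \Big( \frac{g'}{r} + \frac{2g}{r^2} \Big)'.
$$
The expression in parentheses has modulus at most $8L$. Now integrate over $[a,b]$.
\end{proof}

We can now state the main estimate.

\begin{prop} \label{prop:main}
There is an absolute constant $0<\delta\leq 1/4$ with the following property.
Let $0<t\leq\delta$ and $0<a<b$. Let $u$ be a solution on $[0,t]$, put $z(s) = \eta(s,0)$ and suppose that
\begin{enumerate}
\item[(i)]
$|Du(s,x) - B| \leq \delta$ whenever $0\leq s\leq t$ and $|x - z(s)| \leq 2b$;
\item[(ii)]
for $a/2 \leq r \leq 2b$ we have $\omega(0,re^{i\theta}) = f(r)\sin 4\theta$, where $f$ is a positive
$C^1$ function with $|rf'| \leq \delta f$.
\end{enumerate}
Then
\begin{equation} \label{eq:main}
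t \int_a^b f(r) \, \frac{dr}{r} \leq 32.
\end{equation}
\end{prop}

\section{Proof of Proposition \ref{prop:main}}
\label{sec:proof-Prop}

All constants implied by $O(\cdot)$ are absolute. Fix $r \in [a,b]$ and $\theta$, and consider the
particle which is at $z(t) + re^{i\theta}$ at time $t$. Write its position at time $s$ as $z(s) + y(s)$.
Distinct trajectories do not meet, so $y = \rho e^{i\phi}$ with $C^1$ functions $\rho>0$ and $\phi$
such that $\rho(t) = r$ and $\phi(t) = \theta$.

We have $\dot{y} = u(s,z+y) - u(s,z)$. As long as $\rho \leq 2b$, condition (i) and the mean value
inequality give $|\dot{y} - \bar{y}| \leq \delta|y|$. Dividing by $y$ we get
\begin{equation} \label{eq:polar}
\Big| \frac{\dot\rho}{\rho} - \cos 2\phi \Big| \leq \delta,
\qquad
\big| \dot\phi + \sin 2\phi \big| \leq \delta .
\end{equation}
In particular $\log\rho$ and $\phi$ move with speed at most $2$. Since $e^{2t} \leq e^{1/2} < 2$,
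going backwards from $s=t$ we find that $r/2 < \rho < 2r$, and so \eqref{eq:polar} holds on all of $[0,t]$.

It follows that $|\phi(s) - \theta| \leq 2t \leq 2\delta$, and therefore
$\dot\phi = -\sin 2\theta + O(\delta)$. Also, $\log f(\rho)$ moves with speed at most $2\delta$ by (ii).
Hence
$$
\phi(0) = \theta + t\sin 2\theta + O(\delta t),
\qquad
f(\rho(0)) = f(r)\big( 1 + O(\delta t) \big).
$$
The particle started at $y(0)$, because $z(0)=0$. By Lemma \ref{lem:transport}, Taylor's formula and
the bound $t^2 \leq \delta t$,
\begin{align*}
\omega\big(t, z(t) + re^{i\theta}\big)
&= f(\rho(0)) \sin 4\phi(0)
\\
&= f(r) \big( \sin 4\theta + 4t \cos 4\theta \sin 2\theta + O(\delta t) \big).
\end{align*}
Multiply by $\sin 2\theta$ and integrate. Since
$$
\int_0^{2\pi} \sin 4\theta \sin 2\theta \, d\theta = 0
\qquad\text{and}\qquad
\int_0^{2\pi} 4\cos 4\theta \sin^2 2\theta \, d\theta = -2\pi,
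$$
we obtain, for every $r \in [a,b]$,
$$
\int_0^{2\pi} \omega\big(t, z(t) + re^{i\theta}\big) \sin 2\theta \, d\theta
= t f(r) \big( {-2\pi} + O(\delta) \big)
\leq - t f(r),
$$
once $\delta$ is fixed small enough. By (i), Lemma \ref{lem:mode} applies to $u(t)$ with $z = z(t)$ and $L=2$.
This gives \eqref{eq:main}.
\qed

\section{Proof of Theorem \ref{thm:precise}}
\label{sec:proof}

We first check that continuity supplies condition (i). Let $u$ be any solution on $[0,T]$ with
$Du(0,0) = B$. Since $Du$ is continuous in time and space, we can fix $0<b\leq 1/2$ and then
$0<t\leq\min(T,\delta)$ such that $t\,(1 + \sup|u|) \leq b$ and
\begin{equation} \label{eq:close}
|Du(s,x) - B| \leq \delta/2
\qquad\text{for } 0\leq s\leq t, \; |x| \leq 3b.
\end{equation}
Then (i) holds, with these $t$ and $b$, for $u$ and more generally for every solution $\tilde{u}$ with
\begin{equation} \label{eq:near}
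\sup_{0\leq s\leq T} \|\tilde{u}(s) - u(s)\|_{C^1} \leq \delta/2.
\end{equation}
Indeed, under the flow of $\tilde{u}$ the origin moves a distance at most $b$ up to time $t$,
so the discs in (i) lie in $\{|x| \leq 3b\}$, where \eqref{eq:close} applies.

\medskip
\noindent\emph{1. Failure of continuous dependence.}
Take $u_0 = v_0$ and $u_{0,n} = v_{h_n}$ in \eqref{eq:data}, where
$$
h_n(r) = \frac1n \big( 1 - \chi(e^{n^2} r) \big).
$$
These fields are smooth, since $h_n$ vanishes near $0$. We have
$|h_n| + r|h_n'| + r^2|h_n''| \leq C/n$, so $u_{0,n} \to u_0$ in $C^1$ by \eqref{eq:size}.
Let $u$ and $u_n$ be solutions on $[0,T]$ with these data, and fix $t$ and $b$ for $u$ as above.
Since $h_n = 1/n$ for $r \geq 2e^{-n^2}$, formula \eqref{eq:f} shows that for large $n$ the solution $u_n$
satisfies (ii) with $a = 4e^{-n^2}$ and $f = 12/n$. If $u_n$ also satisfies \eqref{eq:near}, then
Proposition \ref{prop:main} gives
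$$
\frac{12\,t}{n} \Big( n^2 + \log\frac{b}{4} \Big) \leq 32.
$$
This is false for all large $n$, because $t$ and $b$ do not depend on $n$.
The first statement follows with $c = \delta/2$.

\medskip
\noindent\emph{2. Failure of existence.}
Take $u_0 = v_h$, where
$$
h(r) = \frac{1}{\log(e/r)} .
$$
The functions $h$, $rh' = h^2$ and $r^2h'' = 2h^3 - h^2$ tend to $0$ with $r$. By \eqref{eq:size}
we have $D^j(\psi_h - \psi_0) = o(r^{2-j})$ for $j=0,1,2$. Hence $\psi_h$ is $C^2$ across the origin,
and $u_0$ is a compactly supported $C^1$ field with $Du_0(0) = B$. For $0<r\leq 1$ we have $0<h\leq 1$,
and \eqref{eq:f} gives
$$
f = 12h - 4h^2 - 2h^3 \geq 6h,
\qquad
|rf'| = |12 - 8h - 6h^2|\, h^2 \leq 12h^2 \leq 2hf.
$$
Suppose that a solution $u$ exists on some $[0,T]$, and fix $t$ and $b$ as above. Decreasing $b$ preserves (i),
so we may assume that $2h \leq \delta$ on $(0,2b]$. Then (ii) holds for every $0<a<b$, and
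Proposition \ref{prop:main} gives
$$
32 \geq 6t \int_a^b \frac{dr}{r\log(e/r)}
= 6t \Big( \log\log\frac{e}{a} - \log\log\frac{e}{b} \Big).
$$
Letting $a \to 0$ we reach a contradiction. This proves Theorem \ref{thm:precise}, and with it
Theorem \ref{thm:main}.
\qed

\end{document}
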